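\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Juntas on $\ell_\infty$-products]{An elementary proof of the junta theorem for $\ell_\infty$-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin proved that a function with a given modulus of continuity on an $\ell_\infty$-power of a connected and locally connected metric probability space is close to a function of boundedly many coordinates. We give a short, self-contained proof. Its one analytic ingredient is an inequality on a single factor, which follows from the intermediate value theorem. The proof does not use local connectedness, so it also confirms Austin's suspicion that this hypothesis can be dropped.
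\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compact metric space and $\mu$ a Borel probability measure on it. We call $(X,d,\mu)$ a \textbf{metric probability space}, and we call it \textbf{connected} when the support $\spt\mu$ is connected. The power $X^N$ always carries the product measure $\mu^N$ and the metric
\[d^N_\infty(x,y):=\max_{n\leq N}d(x_n,y_n).\]
Integrals and norms $\|\cdot\|_q$ refer to $\mu$ or $\mu^N$. For $S\subseteq[N]:=\{1,\ldots,N\}$, the operator $E_S$ integrates out all coordinates outside $S$. A function $f:X^N\to\bbR$ has \textbf{modulus of continuity at most} $\omega$ if $|f(x)-f(y)|\leq\omega(r)$ whenever $d^N_\infty(x,y)\leq r$.

Lipschitz functions on $X^N$ need not concentrate as $N$ grows, since they may depend on one coordinate only. Austin \cite[Theorem 1.1]{Aus} showed that, when $\spt\mu$ is connected and locally connected, dependence on a few coordinates is the only obstruction. He suspected that connectedness alone would be enough, and we prove the theorem in that form.

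\begin{thm}\label{thm:main}
Let $(X,d,\mu)$ be a connected metric probability space, and let $\omega:[0,\infty)\to[0,\infty]$ be non-decreasing with $\omega(r)\to0$ as $r\downarrow0$. For each $\eps>0$ there is an integer $p=p(X,\omega,\eps)$ such that, for all $N\geq1$, every $f:X^N\to\bbR$ with modulus of continuity at most $\omega$ satisfies
\[\|f-E_Sf\|_1<\eps\]
for some $S\subseteq[N]$ with $|S|\leq p$.
\end{thm}

The condition $\omega(r)\to0$ is implicit in \cite{Aus}, where it is used in the last line of the proof. It cannot be omitted: on powers of $\bbT:=\bbR/\bbZ$, the bounded function $\cos2\pi(x_1+\cdots+x_N)$ is annihilated by $E_S$ for every $S\neq[N]$. Connectedness cannot be omitted either, as is observed in \cite{Aus}.

The idea of the proof is easiest to see on the torus, where it gives the following explicit form of \cite[Theorem 1.2]{Aus}.

\begin{thm}\label{thm:torus}
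If $0<\eps\leq1$ and $f:\bbT^N\to\bbR$ is $1$-Lipschitz for the $\ell_\infty$-metric, then $\|f-E_Sf\|_2\leq\eps$ for some $S\subseteq[N]$ with $|S|\leq(3/\eps^2)^{6/\eps^2}$.
\end{thm}

Austin treats the torus by smoothing $f$ with the heat semigroup and then using a reverse Poincar\'e inequality, Weissler's hypercontractivity theorem \cite{Wei} and interpolation. He passes to other spaces by means of a continuous measure-preserving map from $\bbT$ to $X$, which is where local connectedness enters. Bouyrie \cite{Bou} extended the semigroup argument to other models. Benjamini, Ellis, Friedgut, Keller and Sen \cite{BEFKS} obtained an analogue for grids by reduction to Friedgut's junta theorem \cite{Fri}, which itself rests on hypercontractivity of the discrete cube.

We keep the general plan of those works, which goes back to Kahn, Kalai and Linial \cite{KKL}: retain the coordinates of large influence, and show that the rest are negligible in $L_2$. The saving comes from noticing that, in the present problem, the functions that measure influence are \emph{themselves Lipschitz}. Such a function can be large on a set only if it is fairly large on a neighbourhood of that set, and small sets have much larger $\ell_\infty$-neighbourhoods. So the semigroup, and the estimates that go with it, can be replaced by a simple expansion inequality, Proposition~\ref{prop:expand}.

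Inequalities of that kind are familiar. On $[0,1]^N$ one follows from the Pr\'ekopa--Leindler inequality. They are relatives of the hypercontractivity of infimum convolutions discovered by Bobkov, Gentil and Ledoux \cite{BGL}, and of the dimension-free isoperimetry for $\ell_\infty$-neighbourhoods studied in \cite{Bob,BH,BarHuo}. We also borrow the martingale proof of the Efron--Stein inequality \cite{ES}, which is used in \cite[Lemma 2.5]{Aus}, and McShane's formula for Lipschitz envelopes \cite{McS}. Everything needed for Theorem~\ref{thm:main} is proved below.

\section{Proof of the special case}

The lemmas of this section hold for every connected $(X,d,\mu)$, and will be used again in Section~\ref{sec:general}. By restricting all functions to $(\spt\mu)^N$, we assume from now on that $X=\spt\mu$. Write $B(z,r)$ for an open ball, and put
\[c(r):=\inf_{z\in X}\mu\big(B(z,r/2)\big)\qquad(r>0).\]
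Then $0<c(r)\leq1$. Indeed, $X$ is covered by finitely many open balls of radius $r/4$, each of these has positive measure, and every $B(z,r/2)$ contains one of them.

For real functions $u,v$ on a metric space, say that $v$ \textbf{$r$-dominates} $u$ if $u(y)\leq v(x)$ whenever $x$ and $y$ are at distance at most $r$. In particular $u\leq v$.

\begin{lem}\label{lem:one}
If $u,v:X\to\bbR$ are continuous and $v$ $r$-dominates $u$, then
\[c(r)\,(\max u-\min v)\leq\int(v-u).\]
\end{lem}

\begin{proof}
Suppose that $\min v<t<\max u$, and let $A:=\{u>t\}\neq\emptyset$. We have $v(x)>t$ whenever $\dist(x,A)<r$, so $\dist(\cdot,A)$ takes some value that is at least $r$. It also takes the value $0$, so by connectedness it equals $r/2$ at some point $z$. Every $x\in B(z,r/2)$ has $0<\dist(x,A)<r$, and hence $u(x)\leq t<v(x)$. Thus $\mu\{u\leq t<v\}\geq c(r)$ for all such $t$. Now use $\int(v-u)=\int_\bbR\mu\{u\leq t<v\}\,\mathrm{d}t$.
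\end{proof}

\begin{prop}\label{prop:expand}
If $u,v:X^N\to[0,\infty)$ are continuous and $v$ $r$-dominates $u$, then
\[\|u\|_{1+c(r)}\leq\|v\|_1.\]
\end{prop}

\begin{proof}
Let $c:=c(r)$. For $N=1$, Lemma~\ref{lem:one} and the bound $\min v\leq\int v$ give $c\max u+\int u\leq(1+c)\int v$. By the weighted AM--GM inequality,
\[\int u^{1+c}\leq(\max u)^c\int u\leq\Big(\frac{c\max u+\int u}{1+c}\Big)^{1+c}\leq\Big(\int v\Big)^{1+c}.\]
For $N>1$, define $U(t):=\|u(\cdot,t)\|_{1+c}$ and $V(t):=\|v(\cdot,t)\|_1$ for $t\in X$. If $d(s,t)\leq r$, then $v(\cdot,t)$ $r$-dominates $u(\cdot,s)$ on $X^{N-1}$, so $U(s)\leq V(t)$ by induction. The case $N=1$ therefore applies to $U$ and $V$, and gives $\|u\|_{1+c}=\|U\|_{1+c}\leq\|V\|_1=\|v\|_1$.
\end{proof}

The next lemma selects the set $S$.

\begin{lem}\label{lem:select}
Let $K,\eta>0$ and $\gamma:=c(\eta/K)$. If $b_1,\ldots,b_N:X^N\to[0,1]$ are $K$-Lipschitz and $\sum_n\int b_n\leq1$, then there is $S\subseteq[N]$ with
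\[|S|\leq\eta^{-1/\gamma}\qquad\text{and}\qquad\sum_{n\notin S}\|b_n\|_2^2\leq3\eta.\]
\end{lem}

\begin{proof}
The set $S:=\{n:\int b_n>\eta^{1/\gamma}\}$ satisfies the first bound. Let $n\notin S$ and $u:=(b_n-\eta)_+$. Since $u\leq1$ and $\gamma\leq1$, we have
\[b_n^2\leq2\eta b_n+u^2\leq2\eta b_n+u^{1+\gamma}.\]
By the Lipschitz condition, $b_n$ $(\eta/K)$-dominates $u$. So Proposition~\ref{prop:expand} gives
\[\int b_n^2\leq2\eta\int b_n+\Big(\int b_n\Big)^{1+\gamma}\leq3\eta\int b_n.\]
Sum this over $n\notin S$.
\end{proof}

Given $S$, we integrate out the other coordinates one at a time. Let
\[Q_n:=E_{S\cup\{n+1,\ldots,N\}}\qquad(0\leq n\leq N),\]
so that $Q_0$ is the identity and $Q_N=E_S$. These are orthogonal projections with nested ranges, so the differences $Q_{n-1}-Q_n$ have mutually orthogonal ranges. The $n$th difference is $0$ if $n\in S$, and is $Q_{n-1}(\mathrm{id}-E_{[N]\setminus\{n\}})$ otherwise. Hence any $g_1,\ldots,g_N\in L_2(\mu^N)$ satisfy
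\begin{equation}\label{eq:ES}
\Big\|\sum_{n=1}^N(Q_{n-1}-Q_n)g_n\Big\|_2^2\leq\sum_{n\notin S}\|g_n-E_{[N]\setminus\{n\}}g_n\|_2^2.
\end{equation}

A \textbf{fibre in direction $n$} is a copy of $X$ obtained by fixing all coordinates except the $n$th.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $b_n(x)$ be the maximum minus the minimum of $f$ on the fibre through $x$ in direction $n$. Then $b_n$ is $2$-Lipschitz and $0\leq b_n\leq1$. By Rademacher's theorem $\sum_n|\partial_nf|\leq1$ almost everywhere, so $\sum_n\int b_n\leq\sum_n\int|\partial_nf|\leq1$. Take $S$ from Lemma~\ref{lem:select} with $K=2$ and $\eta=\eps^2/3$, for which $\gamma=\eps^2/6$. Then \eqref{eq:ES}, with every $g_n$ equal to $f$, gives $\|f-E_Sf\|_2^2\leq\sum_{n\notin S}\|b_n\|_2^2\leq\eps^2$.
\end{proof}

\section{Proof of the general case}\label{sec:general}

On a general $X$ there are no derivatives to show that the influences are summable. Instead we raise $f$ slightly, one coordinate at a time, and let the increments play the part of the functions $b_n$. They are summable because they telescope. Theorem~\ref{thm:torus} will not be used.

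\begin{lem}\label{lem:raise}
Let $\omega$ be as in Theorem~\ref{thm:main} and let $\eps>0$. There are $\delta,L>0$, depending only on $X$, $\omega$ and $\eps$, with the following property. If $f:X^N\to\bbR$ has modulus of continuity at most $\omega$, then there are $L$-Lipschitz functions
\[f\leq h_0\leq h_1\leq\cdots\leq h_N\leq f+\eps\]
such that, for each $n\in[N]$, $h_n$ $\delta$-dominates $h_{n-1}$ on every fibre in direction $n$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\omega(2\delta)\leq\eps$, and cover $X$ by finitely many open balls of radius $\delta$, say $m$ of them. Their intersection graph is connected because $X$ is, so any two points of $X$ are joined by a chain of $m$ steps of length at most $2\delta$. Following such chains in all coordinates at once shows that $f(y)-f(x)\leq m\eps$ for all $x,y\in X^N$. Put $L:=m\eps/\delta$, and for $0\leq n\leq N$ define
\[\rho_n(x,y):=\max_{j\leq N}\big(d(x_j,y_j)-\delta\,1_{\{j\leq n\}}\big)_+,\qquad h_n(x):=\max_{y\in X^N}\big(f(y)-L\rho_n(x,y)\big).\]

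Each $\rho_n(\cdot,y)$ is $1$-Lipschitz, so $h_n$ is $L$-Lipschitz. Taking $y=x$ gives $f\leq h_0$. If $x$ and $x'$ agree outside coordinate $n$ and $d(x_n,x_n')\leq\delta$, then $\rho_n(x,y)\leq\rho_{n-1}(x',y)$ for all $y$, and so $h_{n-1}(x')\leq h_n(x)$. This is the required domination, and it includes $h_{n-1}\leq h_n$. Finally, for any $x$ and $y$, either $d^N_\infty(x,y)\leq2\delta$ and $f(y)\leq f(x)+\eps$, or else $L\rho_N(x,y)\geq m\eps\geq f(y)-f(x)$. Hence $h_N\leq f+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to take $0<\eps\leq1$ and obtain the bound $3\eps$. Take $\delta$, $L$ and $h_0,\ldots,h_N$ from Lemma~\ref{lem:raise}, and let $c:=c(\delta)$. The increments $b_n:=h_n-h_{n-1}$ are non-negative and $2L$-Lipschitz, and $\sum_nb_n\leq\eps\leq1$. So Lemma~\ref{lem:select}, with $K=2L$ and $\eta=c^2\eps^2/6$, gives a set $S$ whose size is bounded in terms of $X$, $\omega$ and $\eps$, and for which
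\begin{equation}\label{eq:small}
\sum_{n\notin S}\|b_n\|_2^2\leq c^2\eps^2/2.
\end{equation}

Next, let $u$ and $v$ be the restrictions of $h_{n-1}$ and $h_n$ to a fibre in direction $n$. By Lemma~\ref{lem:one},
\[-(v-u)\leq u-\min v\leq c^{-1}\int(v-u).\]
Therefore
\[\operatorname{Var}(u)\leq\int(u-\min v)^2\leq\int(v-u)^2+c^{-2}\Big(\int(v-u)\Big)^2\leq2c^{-2}\int(v-u)^2.\]
Averaging over the fibres gives $\|h_{n-1}-E_{[N]\setminus\{n\}}h_{n-1}\|_2^2\leq2c^{-2}\|b_n\|_2^2$. By \eqref{eq:ES} and \eqref{eq:small}, the function
\[Z:=\sum_{n=1}^N(Q_{n-1}-Q_n)h_{n-1}\]
thus has $\|Z\|_1\leq\|Z\|_2\leq\eps$.

It remains to compare $Z$ with $f-E_Sf$. Summing the identities
\[Q_{n-1}h_{n-1}-Q_nh_n=(Q_{n-1}-Q_n)h_{n-1}-Q_nb_n\]
gives $h_0-E_Sh_N=Z-\sum_nQ_nb_n$, that is,
\[f-E_Sf=Z-\sum_{n=1}^NQ_nb_n-(h_0-f)+E_S(h_N-f).\]
Each of the last three terms has constant sign, so
\[\|f-E_Sf\|_1\leq\eps+\int(h_N-h_0)+\int(h_0-f)+\int(h_N-f)=\eps+2\int(h_N-f)\leq3\eps.\qedhere\]
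\end{proof}

\begin{rmks}
\emph{1.}\quad The bound in Theorem~\ref{thm:torus} is $\exp(O(\eps^{-2}\log(2/\eps)))$, the same order that results from the choice of parameters in \cite{Aus}. We have made no attempt to optimize the bound for general $X$.

\smallskip

\emph{2.}\quad The Lipschitz hypothesis in Lemma~\ref{lem:select} is essential to the method. For this reason the argument does not recover Austin's variant for functions on $\bbT^N$ whose gradient is controlled only on average \cite[Theorem 2.1]{Aus}, or the application to Hamming metrics that he derives from it.
\end{rmks}

\end{document}
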